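\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non $p$-closed Camina pairs]{An elementary construction of non $p$-closed Camina pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis proved that for each prime $p$, some solvable group $G$ that is not $p$-closed forms a Camina pair with a $p$-subgroup $N$. We give a short proof that uses no character theory.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to write down a family of finite groups in a form that lets one check their properties by hand. Let $1 < N < G$ with $N$ normal in the finite group $G$. Then $(G,N)$ is called a {\it Camina pair} if each coset of $N$, other than $N$ itself, lies in a single conjugacy class of $G$.

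By a theorem of Camina \cite{camina}, such a group $G$ is a Frobenius group with kernel $N$ unless $N$ or $G/N$ has prime power order. Our concern is the case where $N$ is a $p$-group. Here the basic question is whether $G$ is {\it $p$-closed}, that is, whether it has a normal Sylow $p$-subgroup. Gagola \cite{gagola} found solvable examples that are not $p$-closed for $p = 2$ and $p = 3$, and Chillag, Mann, and Scoppola \cite{ChMaSc} suggested that no other primes occur. Lewis \cite{lewis} showed that in fact every prime occurs. (See \cite{JeLe} and \cite{LePa} for more recent work on such pairs.)

\begin{theorem}[Lewis] \label{main}
For each prime $p$, there is a solvable group $G$ that is not $p$-closed and has a normal $p$-subgroup $N$ for which $(G,N)$ is a Camina pair.
\end{theorem}

The proof in \cite{lewis} starts from a group already known to have one of the characters studied by Gagola. It then uses Gagola's structure theorems, Clifford theory, and fully ramified characters to transfer this character to a second group, whose existence comes from a count of subgroups. We instead define $G$ by a formula and verify the definition of a Camina pair directly. All that we need is the trace and norm of a finite field. Lewis's further conclusion that $G$ has a Gagola character then follows by counting classes.

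The proof is what is new here, not the groups: our $G$ has index $p$ in the same group in which Lewis finds his examples, as we explain at the end. The device of twisting multiplication by an automorphism that depends on the multiplier is Dickson's, from his construction of near-fields \cite{dickson} (see \cite{maxson} for near-rings).

\section{Construction} \label{construction}

Let $F$ be the field with $q = p^p$ elements, and let $\sigma$ generate its Galois group over $Z_p$, so that $\sigma$ has order $p$. Write $\Tr$ and $\Nm$ for the trace and norm from $F$ to $Z_p$, and recall that $\Tr$ is surjective. Put
$$R = F \oplus F\eps \quad \text{with } \eps^2 = 0, \qquad \qquad N = F\eps,$$
and extend $\sigma$ to the ring $R$ by setting $\sigma(\eps) = \eps$. The units of $R$ are the elements outside $N$, so every nonzero ideal of $R$ contains $N$.

Each unit is uniquely of the form $u = a(1 + b\eps)$ with $a \in F^*$ and $b \in F$. Set $t(u) = \Tr(b)$, and define an additive automorphism $h_u$ of $R$ by
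$$h_u(x) = u \, \sigma^{t(u)}(x).$$
Since $t(uw) = t(u) + t(w)$ and $t(\sigma(w)) = t(w)$ for all units $u$ and $w$, we have $h_u h_w = h_{h_u(w)}$. Hence the maps $h_u$ form a group $H$. This group leaves $N$ invariant, and it is transitive on $R \setminus N$ because $h_u(1) = u$. Our example is
$$G = R \rtimes H.$$
We write $(v,h)$ for the element of $G$ that acts on $R$ as $x \mapsto h(x) + v$, and we identify $v \in R$ with $(v,1)$. Thus $N$ is a normal subgroup of $G$ of order $q$.

The homomorphism $h_u \mapsto t(u)$ from $H$ to $Z_p$ has an abelian kernel, since the kernel consists of multiplications. Therefore $G$ is solvable.

For $c \in F$ we have $h_u(c\eps) = a\,\sigma^{\Tr(b)}(c)\,\eps$. So $H$ is transitive on $N \setminus \{0\}$, and the group that it induces on $N$ is all of $F^* \rtimes \langle \sigma \rangle$. In this quotient of $G$, the Sylow $p$-subgroup $\langle \sigma \rangle$ is not normal, as otherwise it would centralize $F^*$. Therefore $G$ is not $p$-closed.

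\section{Theorem \ref{main}}

It remains to show that $(G,N)$ is a Camina pair. Following \cite{lewis}, we also show that $G$ has a {\it Gagola character}, meaning an irreducible character that is nonzero on exactly two conjugacy classes. The only computation is in the next lemma, where $1-h$ denotes the additive map $x \mapsto x - h(x)$.

\begin{lemma} \label{image}
If $1 \ne h \in H$, then $N \subseteq (1-h)R$.
\end{lemma}

\begin{proof}
We first show that some power $h^k$, with $k \ge 1$, is multiplication by an element $z \ne 1$ of $R$. Write $h = h_u$ with $u = a(1+b\eps)$. If $\Tr(b) = 0$, take $k = 1$ and $z = u$. Otherwise $\tau = \sigma^{\Tr(b)}$ generates $\langle \sigma \rangle$, and $h^p$ is multiplication by
$$z = u \, \tau(u) \cdots \tau^{p-1}(u) = \Nm(a)\bigl(1 + \Tr(b)\eps\bigr) \ne 1.$$
Now $1 - h^k = (1-h)(1 + h + \cdots + h^{k-1})$, so $(1-h)R$ contains $(1-h^k)R = (1-z)R$. This is a nonzero ideal, and so it contains $N$.
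\end{proof}

We can now prove Theorem \ref{main} in its stronger form.

\begin{theorem}
Let $p$ be a prime, and let $G$ and $N$ be as in Section \ref{construction}, so that $N$ is a $p$-group and $G$ is solvable and not $p$-closed. Then $(G,N)$ is a Camina pair, and $G$ has a Gagola character.
\end{theorem}

\begin{proof}
Let $(v,h) \in G \setminus N$ and $n \in N$. We must show that $(v,h)$ is conjugate to $(v+n,h)$. If $h = 1$, then $v$ and $v+n$ both lie in $R \setminus N$, so they are conjugate under $H$. If $h \ne 1$, then Lemma \ref{image} gives $w \in R$ with $w - h(w) = n$, and
$$(w,1)(v,h)(w,1)^{-1} = (v + w - h(w), h) = (v+n,h).$$
Thus $(G,N)$ is a Camina pair, and Theorem \ref{main} is proved.

The Gagola character is obtained by a standard argument (compare Sections 2 and 3 of \cite{LMPST}). By the Camina property, the classes of $G$ outside $N$ correspond bijectively to the nonidentity classes of $G/N$. Also, $N$ is the union of two classes, since $H$ is transitive on $N \setminus \{0\}$. So $G$ has exactly one more class than $G/N$, and hence exactly one irreducible character $\chi$ whose kernel does not contain $N$. Comparing regular characters, we obtain $\chi(1)\chi = \rho_G - \rho_{G/N}$. The right side is zero off $N$ and nonzero on both classes in $N$, so $\chi$ is a Gagola character.
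\end{proof}

We close by relating $G$ to the groups in \cite{lewis}. The maps $x \mapsto (1 + a\eps)x + b + c\eps$, with $a,b,c \in F$, compose as the triples $(a,b,c)$ multiply in the Heisenberg group of $F$. Adjoining the multiplications by $F^*$ gives the group $\mathcal{K}(F)$ of \cite{lewis}, which also appears in \cite{gagola}. Adjoining $\sigma$ as well gives Lewis's group $\mathcal{G}(F)$, realized as the group of all maps $x \mapsto u\,\sigma^i(x) + v$ with $u$ a unit. Our group $G$ is the subgroup of index $p$ defined by $i \equiv t(u) \pmod p$.

\end{document}
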